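\documentclass[10pt, a4paper, leqno]{amsart}

\usepackage{amssymb}
\usepackage[top=4cm,bottom=4cm,right=3cm,left=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^{N-1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Div}{div}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}
\allowdisplaybreaks

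\title[Existence and symmetry of groundstates]{Existence and symmetry of groundstates for\\ Choquard equations with a general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Choquard equation
\[
 -\Delta u+u=\bigl(I_\alpha\ast F(u)\bigr)F'(u)\quad\text{in \(\R^N\)},
\]
with \(N\ge3\) and \(\alpha\in(0,N)\), has a groundstate for every nonzero subcritical \(F\in C^1(\R)\), and that all its groundstates are radially symmetric. No growth condition is imposed on \(F'\), and no sign, parity or monotonicity condition on \(F\). Both conclusions persist for critical growth at zero and at infinity, below a sharp compactness threshold. In contrast with the local case, groundstates may change sign.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the nonlinear Choquard equation
\begin{equation}\tag{$\mathcal P$}\label{P}
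 -\Delta u+u=\bigl(I_\alpha\ast F(u)\bigr)f(u)\quad\text{in \(\R^N\)}.
\end{equation}
Throughout, \(N\ge3\), \(\alpha\in(0,N)\), \(F\in C^1(\R;\R)\), \(f=F'\), and \(I_\alpha(x)=c_{N,\alpha}\abs{x}^{\alpha-N}\) is the Riesz kernel of \((-\Delta)^{-\alpha/2}\). The associated action is
\[
 \cI(u)=\frac12\int_{\R^N}\abs{\nabla u}^2+\abs u^2-\frac12\int_{\R^N}\bigl(I_\alpha\ast F(u)\bigr)F(u),
\]
and the lower and upper critical exponents are
\[
 p=\frac{N+\alpha}{N}\qquad\text{and}\qquad q=\frac{N+\alpha}{N-2}.
\]
By a \emph{solution} we mean a function \(u\in H^1(\R^N)\cap L^\infty_{\mathrm{loc}}(\R^N)\) satisfying \eqref{P} in the sense of distributions. A \emph{groundstate} is a nonzero solution whose action is minimal among nonzero solutions.

V.\thinspace Moroz and J.\thinspace Van Schaftingen \cite[theorem 1]{MVS15} obtained a groundstate under the three conditions
\begin{gather}
 \tag{$f_1$}\label{f1}\abs{sf(s)}\le C(\abs s^p+\abs s^q)\quad\text{for all \(s\in\R\)},\\
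 \tag{$f_2$}\label{f2}\lim_{s\to0}\frac{F(s)}{\abs s^p}=0\quad\text{and}\quad\lim_{\abs s\to\infty}\frac{F(s)}{\abs s^q}=0,\\
 \tag{$f_3$}\label{f3}F\not\equiv0.
\end{gather}
Under \eqref{f1} all weak solutions in \(H^1(\R^N)\) are locally bounded \cite[proposition 3.1]{MVS15}, so that our definitions then agree with theirs. Their theorem is the counterpart for \eqref{P} of the theorem of H.\thinspace Berestycki and P.-L.\thinspace Lions \cite{BL83} for \(-\Delta u+u=g(u)\). It has been extended to the plane \cite{BVS} and to several classes of critical nonlinearities \cite{CZ,LiMa,Seok,MaWang}.

For the local equation, J.\thinspace Byeon, L.\thinspace Jeanjean and M.\thinspace Mari\c s \cite{BJM} proved that groundstates are radial and of constant sign without any structural condition on \(g\). For \eqref{P} these properties are known when \(f\) has constant sign on \((0,\infty)\) and is odd \cite[theorem 2]{MVS15} or even \cite[theorem 4.5.1]{Gallo}. When \(F\) is a power, all positive solutions have recently been shown to be radial \cite{FLZ,XZZ}. These results rest on polarization or on moving planes, and both methods use the monotonicity of \(F\). Nonmonotone nonlinearities were treated by O.\thinspace Lopes and M.\thinspace Mari\c s \cite{LM}, for constrained minimizers with the Newtonian kernel \(\alpha=2\). Their method relies on the reflection positivity of the kernel, which fails when \(\alpha>2\) (see \cite{FL10}).

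Our main result removes \eqref{f1} from the existence theorem and all the structural conditions from the symmetry theorem.

\begin{theorem}[Existence and symmetry of groundstates]\label{thmMain}
Let \(N\ge3\) and \(\alpha\in(0,N)\). If \(F\in C^1(\R;\R)\) satisfies \eqref{f2} and \eqref{f3}, then \eqref{P} has a groundstate. Moreover, every groundstate is bounded and radially symmetric about some point of \(\R^N\).
\end{theorem}

For instance, one can take \(F(s)=\abs s^m\sin(e^{s^2})\) with \(p<m<q\). To our knowledge, even the existence of one radial groundstate under \eqref{f1}, \eqref{f2} and \eqref{f3} had not been established.

Condition \eqref{f2} can be relaxed as well. Suppose only that
\begin{equation}\tag{$F$}\label{F}
 L_0:=\limsup_{s\to0}\frac{\abs{F(s)}}{\abs s^p}<\infty\quad\text{and}\quad
 L_\infty:=\limsup_{\abs s\to\infty}\frac{\abs{F(s)}}{\abs s^q}<\infty,
\end{equation}
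or equivalently that \(\abs{F(s)}\le C(\abs s^p+\abs s^q)\). We define the level
\begin{equation}\label{defb}
 b=\inf_{v\in H^1(\R^N)\setminus\{0\}}\ \sup_{\tau>0}\ \cI\bigl(v(\cdot/\tau)\bigr).
\end{equation}
Let \(C_0\) and \(C_\infty\) be the best constants in the inequalities
\[
 \int_{\R^N}(I_\alpha\ast\abs v^p)\abs v^p\le C_0\Bigl(\int_{\R^N}\abs v^2\Bigr)^p,\qquad
 \int_{\R^N}(I_\alpha\ast\abs v^q)\abs v^q\le C_\infty\Bigl(\int_{\R^N}\abs{\nabla v}^2\Bigr)^q,
\]
and set, with the convention that negative powers of \(0\) are infinite,
\[
 b_0=\frac{\alpha\,(pC_0L_0^2)^{-\frac N\alpha}}{2(N+\alpha)},\qquad
 b_\infty=\frac{(\alpha+2)(qC_\infty L_\infty^2)^{-\frac{N-2}{\alpha+2}}}{2(N+\alpha)},\qquad
 b_*=\min\{b_0,b_\infty\}.
\]

\begin{theorem}[Critical growth]\label{thmCritical}
Let \(N\ge3\) and \(\alpha\in(0,N)\). If \(F\in C^1(\R;\R)\) satisfies \eqref{F} and \eqref{f3}, then \(0<b<\infty\) and the following hold.
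\begin{enumerate}
\item[(i)] If \(b<b_*\), then the infimum in \eqref{defb} is achieved.
\item[(ii)] If the infimum in \eqref{defb} is achieved, then \eqref{P} has a groundstate, and every groundstate has action \(b\), is bounded and is radially symmetric about some point.
\end{enumerate}
\end{theorem}

Under \eqref{f2} one has \(b_*=\infty\), so theorem~\ref{thmCritical} contains theorem~\ref{thmMain}. The levels \(b_0\) and \(b_\infty\) are the usual thresholds of critical Choquard problems; here the two growths may occur together and \(F\) may oscillate. When the upper limits in \eqref{F} are limits, the condition \(b<b_*\) is necessary and sufficient for the compactness of minimizing sequences (proposition~\ref{propSharp}). We do not decide when \(b\) is achieved in the borderline case \(b=b_*\). It is not achieved for \(F(s)=\abs s^p\) or \(F(s)=\abs s^q\), for which \eqref{P} has no nonzero solution \cite{MVS15}; see \cite{MaWang} for finer results on a lower critical family.

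The other half of the theorem of Byeon, Jeanjean and Mari\c s is false for \eqref{P}.

\begin{theorem}[Sign-changing groundstates]\label{thmSign}
For every \(N\ge3\) and \(\alpha\in(0,N)\) there exists \(F\in C^1(\R;\R)\) satisfying \eqref{f1}, \eqref{f2}, \eqref{f3} and \(sf(s)\ge0\) for all \(s\in\R\), such that every groundstate of \eqref{P} changes sign.
\end{theorem}

In particular groundstates need not be radially monotone, so their symmetry cannot be obtained by Schwarz symmetrization.

Let us describe the proofs. Without \eqref{f1} the functional \(\cI\) need not be differentiable on \(H^1(\R^N)\), and the Palais--Smale sequences of \cite{MVS15} are not available. In section~\ref{secMin} we minimize \eqref{defb} directly; the role of dilation paths goes back to \cite{JT,MVS15}. We use concentration-compactness \cite{Lions}, with a variant of the Brezis--Lieb splitting \cite{BrL} that requires no bound on \(f\). In section~\ref{secGround} we prove that minimizers are bounded before knowing that they solve an equation, by De Giorgi's iteration in the spirit of \cite{GG}.

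For the symmetry, we fix a centre and deform all the spheres around it by the same conformal flow. There are \(N\) independent flows of this kind. We show that the \(N\) second variations of \(\cI\) have a negative sum unless \(F(u)\) is radial. We then choose the centre so that the \(N\) deformations preserve the Poho\v zaev constraint to first order, which forces each second variation to be nonnegative. Summing over conformal vector fields is a device of H.\thinspace B.\thinspace Lawson and J.\thinspace Simons \cite{LS} and Y.\thinspace L.\thinspace Xin \cite{Xin}. The topological choice of a centre is modelled on J.\thinspace Hersch's argument \cite{Hersch}, which R.\thinspace L.\thinspace Frank and E.\thinspace H.\thinspace Lieb \cite{FL12} combined with a second variation to obtain the sharp Hardy--Littlewood--Sobolev inequality. The main new ingredient is the sign of the nonlocal contribution for all \(\alpha\in(0,N)\), proved in section~\ref{secConformal}. Symmetry and theorem~\ref{thmSign} are proved in section~\ref{secQual}.

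\section{Construction of a minimizer}\label{secMin}

From now on \eqref{F} and \eqref{f3} are assumed. We write \(\kappa=\frac{2N}{N+\alpha}\in(1,2)\) and \(2^*=\frac{2N}{N-2}\), so that \(p\kappa=2\) and \(q\kappa=2^*\). By the Hardy--Littlewood--Sobolev inequality \cite[theorem 4.3]{LL},
\[
 \cR(g,h)=\int_{\R^N}(I_\alpha\ast g)h
\]
is a bounded symmetric bilinear form on \(L^\kappa(\R^N)\). It is positive definite, and we abbreviate \(\cR(g)=\cR(g,g)\). Splitting the kernel at \(\abs x=\rho\) and applying H\"older's inequality gives, for every \(\rho>0\),
\begin{equation}\label{eqLinfty}
 \norm{I_\alpha\ast g}_{L^\infty}\le C\bigl(\rho^\alpha\norm g_{L^\infty}+\rho^{-\frac{N-\alpha}2}\norm g_{L^\kappa}\bigr).
\end{equation}
For \(v\in H^1(\R^N)\) we have \(F(v)\in L^\kappa(\R^N)\), and we set
\[
 \cA(v)=\int_{\R^N}\abs{\nabla v}^2,\quad\cB(v)=\int_{\R^N}\abs v^2,\quad\cD(v)=\cR(F(v)),\quad
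 \cQ(v)=\frac{(\alpha+2)\cA(v)+\alpha\cB(v)}{2(N+\alpha)}.
\]

\subsection{An optimal inequality}
For \(v\ne0\) and \(\tau>0\),
\begin{equation}\label{eqFiber}
 2\,\cI\bigl(v(\cdot/\tau)\bigr)=\tau^{N-2}\cA(v)+\tau^N\cB(v)-\tau^{N+\alpha}\cD(v).
\end{equation}
If \(\cD(v)=0\), this function of \(\tau\) is unbounded. If \(\cD(v)>0\), it has exactly one critical point, which is its maximum. This point is \(\tau=1\) if and only if the Poho\v zaev identity
\begin{equation}\label{eqPoh}
 (N-2)\cA(v)+N\cB(v)=(N+\alpha)\cD(v)
\end{equation}
holds, that is, if and only if \(\cI(v)=\cQ(v)\). Hence
\begin{equation}\label{eqbPoh}
 b=\inf\bigl\{\cI(v):v\in H^1(\R^N)\setminus\{0\},\ \cI(v)=\cQ(v)\bigr\}.
\end{equation}
By \eqref{f3} there is \(v\in C_c^\infty(\R^N)\) with \(F(v)\not\equiv0\), so \(b<\infty\). Since \(\cD\le C(\cB^p+\cA^q)\) with \(p,q>1\), there is \(\delta>0\) such that \(\cI\ge\delta/4\) wherever \(\cA+\cB=\delta\). Every \(v\ne0\) has a dilation on this sphere, so \(b>0\).

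By \eqref{eqbPoh}, the infimum \eqref{defb} is achieved if and only if the set of \emph{minimizers}
\[
 \cM=\{u\in H^1(\R^N):\cI(u)=\cQ(u)=b\}
\]
is nonempty. We call \((u_n)\) a \emph{minimizing sequence} if \(\cI(u_n)\to b\) and \(\cQ(u_n)\to b\). Such sequences exist by \eqref{eqbPoh}.

For \(X,Y\ge0\) we define
\begin{equation}\label{defPhi}
 \Phi(X,Y)=\max_{\sigma\ge0}\bigl(\sigma^{\alpha+2}X+\sigma^\alpha Y-2b\sigma^{N+\alpha}\bigr).
\end{equation}
The function \(\Phi\) is continuous and \(\Phi(0,0)=0\). If \((X,Y)\ne(0,0)\), then \(\Phi(X,Y)>0\) and the maximum is attained at the unique \(\sigma>0\) such that
\begin{equation}\label{eqSigma}
 (\alpha+2)X\sigma^{2-N}+\alpha Y\sigma^{-N}=2(N+\alpha)b.
\end{equation}
In particular,
\begin{equation}\label{eqPhiOne}
 \Phi(X,Y)=X+Y-2b\qquad\text{if }(\alpha+2)X+\alpha Y=2(N+\alpha)b.
\end{equation}
Solving \eqref{eqSigma} on the axes gives
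\begin{equation}\label{eqAxes}
 \Phi(0,Y)=\frac{Y^p}p\Bigl(\frac{\alpha}{2(N+\alpha)b}\Bigr)^{\frac\alpha N},\qquad
 \Phi(X,0)=\frac{X^q}q\Bigl(\frac{\alpha+2}{2(N+\alpha)b}\Bigr)^{\frac{\alpha+2}{N-2}}.
\end{equation}
Thus \(b<b_0\) means \(C_0L_0^2<\Phi(0,1)\), and \(b<b_\infty\) means \(C_\infty L_\infty^2<\Phi(1,0)\).

\begin{lemma}[Properties of \(\Phi\)]\label{lemPhi}\
\begin{enumerate}
\item[(a)] For every \(v\in H^1(\R^N)\), \(\cD(v)\le\Phi(\cA(v),\cB(v))\), with equality if \(v\in\cM\).
\item[(b)] If \(Z_1,Z_2\in[0,\infty)^2\setminus\{0\}\), then \(\Phi(Z_1+Z_2)>\Phi(Z_1)+\Phi(Z_2)\). In particular \(\Phi\) is strictly increasing in each variable.
\item[(c)] There exists \(C>0\) such that if \(\abs{\cQ(v)-b}\le b/2\), then
\begin{equation}\label{eqPenal}
 \cI(v)\ge b-C\bigl(\cQ(v)-b\bigr)^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If \(\cD(v)>0\), then \eqref{eqFiber} is at least \(2b\) for some \(\tau\); divide by \(\tau^{N+\alpha}\) and take \(\sigma=1/\tau\). The equality on \(\cM\) follows from \eqref{eqPhiOne}.

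(b) Let \(Z_i=(X_i,Y_i)\) have maximum points \(\sigma_i\) in \eqref{defPhi}, with \(\sigma_1\ge\sigma_2>0\). Then
\[
 \Phi(Z_1+Z_2)\ge\Phi(Z_1)+\sigma_1^{\alpha+2}X_2+\sigma_1^\alpha Y_2\ge\Phi(Z_1)+\Phi(Z_2)+2b\sigma_2^{N+\alpha}.
\]

(c) Let \(h\) be the function maximized in \eqref{defPhi} for \((X,Y)=(\cA(v),\cB(v))\), and let \(\sigma\) be its maximum point. By \eqref{eqSigma}, \(b/\cQ(v)\) is a convex combination of \(\sigma^{2-N}\) and \(\sigma^{-N}\). Hence \(\abs{\sigma-1}\le\abs{\cQ(v)/b-1}\le\frac12\). Since \(h'(\sigma)=0\) and \(h''\) is bounded on \([\frac12,\frac32]\) independently of \(v\), we obtain from (a)
\[
 2\,\cI(v)\ge X+Y-h(\sigma)=2b+h(1)-h(\sigma)\ge2b-C\abs{\sigma-1}^2.\qedhere
\]
\end{proof}

\subsection{Convergence of minimizing sequences}

\begin{proposition}[Compactness below the threshold]\label{propCompact}
If \(b<b_*\), then every minimizing sequence converges in \(H^1(\R^N)\), up to translations and a subsequence, to an element of \(\cM\).
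\end{proposition}

\begin{proof}
A minimizing sequence \((u_n)\) is bounded in \(H^1(\R^N)\). We may assume that \(\cA(u_n)\to X\) and \(\cB(u_n)\to Y\). Then \((\alpha+2)X+\alpha Y=2(N+\alpha)b\), and \(\cD(u_n)\to\Phi(X,Y)\) by \eqref{eqPhiOne}.

\begin{claim}
If \(\max\{2,q\}<m<2^*\), then \((u_n)\) does not converge to \(0\) in \(L^m(\R^N)\).
\end{claim}

\begin{proofclaim}
Suppose that it does. Given \(\epsilon>0\), there is \(\delta\in(0,1)\) such that
\[
 \abs{F(u_n)}\le g_n+h_n+\abs{F(u_n)}\chi_{\{\delta<\abs{u_n}<1/\delta\}},
\]
where \(g_n=(L_0+\epsilon)\abs{u_n}^p\chi_{\{\abs{u_n}\le\delta\}}\) and \(h_n=(L_\infty+\epsilon)\abs{u_n}^q\chi_{\{\abs{u_n}\ge1/\delta\}}\). The last term is at most \(C_\delta\abs{u_n}^{m/\kappa}\), so it tends to \(0\) in \(L^\kappa(\R^N)\). By \eqref{eqLinfty}, \(I_\alpha\ast g_n\) is bounded in \(L^\infty(\R^N)\), while \(\norm{h_n}_{L^1}\le C\norm{u_n}_{L^m}^m\to0\). Hence \(\cR(g_n,h_n)\to0\) and
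\[
 \cD(u_n)\le C_0(L_0+\epsilon)^2\cB(u_n)^p+C_\infty(L_\infty+\epsilon)^2\cA(u_n)^q+o(1).
\]
We let \(n\to\infty\) and then \(\epsilon\to0\). Since \(b<b_*\) and \((X,Y)\ne(0,0)\), we get from \eqref{eqAxes}
\[
 \Phi(X,Y)\le C_0L_0^2Y^p+C_\infty L_\infty^2X^q<\Phi(0,Y)+\Phi(X,0),
\]
which contradicts lemma~\ref{lemPhi}(b).
\end{proofclaim}

By Lions's vanishing lemma \cite[lemma I.1]{Lions}, after translations and extraction of a subsequence, \(u_n\to u\ne0\) weakly in \(H^1(\R^N)\) and almost everywhere.

\begin{claim}
One has \(\Phi(X,Y)\le\cD(u)+\Phi\bigl(X-\cA(u),Y-\cB(u)\bigr)\).
\end{claim}

\begin{proofclaim}
Fix \(\epsilon>0\) and define
\[
 w_n=\operatorname{sgn}(u_n)\min\bigl\{\abs{u_n},(1+\epsilon)(\abs{u_n}-2\abs u)_+\bigr\}.
\]
This is a Lipschitz function of \((u_n,u)\), so \(w_n\in H^1(\R^N)\). It vanishes outside \(E_n=\{\abs{u_n}>2\abs u\}\), and almost everywhere
\[
 \abs{w_n}\le\abs{u_n-u}+\abs u\chi_{E_n},\qquad
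 \abs{\nabla w_n}\le(1+\epsilon)\bigl(\abs{\nabla(u_n-u)}+3\abs{\nabla u}\chi_{E_n}\bigr).
\]
Now \(\chi_{E_n}\to0\) almost everywhere on \(\{u\ne0\}\), and \(\nabla u=0\) almost everywhere on \(\{u=0\}\). Therefore \(w_n\to0\) almost everywhere and
\[
 \limsup_{n\to\infty}\cA(w_n)\le(1+\epsilon)^2(X-\cA(u)),\qquad\limsup_{n\to\infty}\cB(w_n)\le Y-\cB(u).
\]
Moreover \(\abs{w_n}\le\abs{u_n}\), and \(w_n=u_n\) wherever \(\abs{u_n}\ge2(1+1/\epsilon)\abs u\). By \eqref{F},
\[
 \abs{F(u_n)-F(w_n)}\le C_\epsilon(\abs u^p+\abs u^q),
\]
so \(F(u_n)-F(w_n)\to F(u)\) in \(L^\kappa(\R^N)\) by dominated convergence. The sequence \(F(w_n)\) is bounded in \(L^\kappa(\R^N)\) and tends to \(0\) almost everywhere, hence weakly. It follows that
\[
 \cD(u_n)=\cD(u)+\cD(w_n)+o(1).
\]
We apply lemma~\ref{lemPhi}(a) to \(w_n\), and let \(n\to\infty\) and then \(\epsilon\to0\).
\end{proofclaim}

\noindent\textbf{Conclusion.} Since \(u\ne0\) and \(\cD(u)\le\Phi(\cA(u),\cB(u))\), the last claim is compatible with lemma~\ref{lemPhi}(b) only if \(\cA(u)=X\), \(\cB(u)=Y\) and \(\cD(u)=\Phi(X,Y)\). Thus \(u_n\to u\) in \(H^1(\R^N)\) and \(u\in\cM\).
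\end{proof}

\subsection{Optimality of the threshold}

\begin{proposition}[Loss of compactness at the threshold]\label{propSharp}
If the upper limits in \eqref{F} are limits, then \(b\le b_*\). If moreover \(b=b_*\), there is a minimizing sequence of which no subsequence converges in \(H^1(\R^N)\), even after translations.
\end{proposition}

\begin{proof}
Assume that \(L_0>0\), so that \(F\) has constant sign on some interval \((0,\delta)\). Let \(0\le v\in C_c^\infty(\R^N)\) with \(\cB(v)=1\), and let \(v_\lambda(x)=\lambda^{N/2}v(\lambda x)\). As \(\lambda\to0\), we have \(\cA(v_\lambda)\to0\), \(\cB(v_\lambda)=1\) and \(\cD(v_\lambda)\to L_0^2\cR(v^p)\). By density and a diagonal argument there is a sequence \((v_n)\) along which \((\cA,\cB,\cD)\to(0,1,C_0L_0^2)\). Lemma~\ref{lemPhi}(a) gives \(C_0L_0^2\le\Phi(0,1)\), that is, \(b\le b_0\).

If \(b=b_0\) and \(\sigma\) solves \eqref{eqSigma} with \((X,Y)=(0,1)\), then \(v_n(\sigma\,\cdot)\) is a minimizing sequence. Its gradients tend to \(0\) in \(L^2\) and its \(L^2\) norm is a positive constant, so no translated subsequence converges.

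When \(L_\infty>0\) the argument is the same, with \(\cA(v)=1\), \(v_\lambda(x)=\lambda^{(N-2)/2}v(\lambda x)\) and \(\lambda\to\infty\).
\end{proof}

\begin{remark}
The condition \(b<b_*\) holds as soon as \(\abs{F(s_0)}\) exceeds, for some \(s_0\ne0\), a constant depending only on \(N\), \(\alpha\), \(s_0\), \(L_0\) and \(L_\infty\). Indeed, fix \(v\in C_c^\infty(\R^N)\) equal to \(s_0\) on \(B_1\), and \(\varphi\in C_c^\infty(B_1)\) with integral \(1\). Then \(F(s_0)^2=(\int F(v)\varphi)^2\le\cD(v)\norm{(-\Delta)^{\alpha/4}\varphi}_{L^2}^2\), so the maximum of \eqref{eqFiber} tends to \(0\) as \(\abs{F(s_0)}\to\infty\).
\end{remark}

\section{From minimizers to groundstates}\label{secGround}

\subsection{Regularity of minimizers}

\begin{proposition}[Minimizers are bounded solutions]\label{propBounded}
If \(u\in\cM\), then \(u\in L^\infty(\R^N)\) and \(u\) solves \eqref{P}.
\end{proposition}

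\begin{proof}
For \(k\ge1\), let \(\Omega_k=\{\abs u>k\}\), \(v=\max\{-k,\min\{u,k\}\}\) and
\[
 \eta_k=(\cA+\cB)(u)-(\cA+\cB)(v)=\int_{\Omega_k}\abs{\nabla u}^2+\abs u^2-k^2.
\]
Then \(0\le b-\cQ(v)\le\eta_k\), and \(\eta_k\to0\) as \(k\to\infty\). For large \(k\), \eqref{eqPenal} gives \(\cD(u)-\cD(v)\ge\eta_k-C\eta_k^2\ge\eta_k/2\).

The function \(h=F(u)-F(v)\) satisfies \(\abs h\le C\abs u^q\chi_{\Omega_k}\). Also \(\norm{F(v)}_{L^\infty}\le Ck^q\) and \(\norm{F(v)}_{L^\kappa}\le C\), so \eqref{eqLinfty} with \(\rho=k^{-2/(N-2)}\) yields \(\abs{I_\alpha\ast F(v)}\le Ck^{2^*-q}\). Hence
\[
 \cD(u)-\cD(v)=2\cR(F(v),h)+\cR(h)\le Ck^{2^*-q}\int_{\Omega_k}\abs u^q+C\Bigl(\int_{\Omega_k}\abs u^{2^*}\Bigr)^{\frac2\kappa}.
\]
As \(q<2^*\) and \(\kappa<2\), we have shown that for all large \(k\), with \(C\) independent of \(k\),
\[
 \int_{\Omega_k}\abs{\nabla u}^2\le C\int_{\Omega_k}\abs u^{2^*}.
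\]
Set \(y(k)=\int_{\R^N}(\abs u-k)_+^{2^*}\). If \(0<l<k\), then \(\abs u\le\frac k{k-l}(\abs u-l)\) on \(\Omega_k\). By the Sobolev inequality,
\[
 y(k)^{\frac{N-2}N}\le C\Bigl(\frac k{k-l}\Bigr)^{2^*}y(l).
\]
For \(k_j=K(2-2^{-j})\) this gives \(y(k_{j+1})\le C^{j+1}y(k_j)^{N/(N-2)}\), with \(C\) independent of the large number \(K\). Since \(y(K)\to0\) as \(K\to\infty\), we can choose \(K\) so that \(y(k_j)\to0\). Then \(\abs u\le2K\).

Let now \(\varphi\in C_c^\infty(\R^N)\). As \(u\) is bounded, \(t\mapsto F(u+t\varphi)\in L^\kappa(\R^N)\) is differentiable at \(0\), with derivative \(f(u)\varphi\). By \eqref{eqPenal}, \(\cI(u+t\varphi)\ge\cI(u)-Ct^2\) for small \(\abs t\). The derivative of \(\cI(u+t\varphi)\) at \(t=0\) therefore vanishes, which is \eqref{P}.
\end{proof}

\subsection{Inner variations and the Poho\v zaev identity}\label{secInner}
Let \(\xi:\R^N\to\R^N\) be a vector field which either belongs to \(C_c^\infty\), or is positively homogeneous of degree \(1\) and smooth away from \(0\). In both cases \(\xi\) and \((D\xi)\xi\) are Lipschitz continuous. For \(\abs t\le1\), the flow \(\Psi_t\) of \(\xi\) is uniformly bi-Lipschitz, and its Jacobian \(J_t\) is bounded together with \(\partial_tJ_t\) and \(\partial_t^2J_t\). For \(g\in L^\kappa(\R^N)\), a change of variables gives
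\begin{equation}\label{eqKernel}
 \cR(g\circ\Psi_{-t})=\int_{\R^N}\int_{\R^N}K_t(x,y)g(x)g(y)\dif x\dif y,
\end{equation}
where \(K_t(x,y)=I_\alpha(\Psi_t(x)-\Psi_t(y))J_t(x)J_t(y)\). The first two derivatives in \(t\) of \(\Psi_t(x)-\Psi_t(y)\) are bounded by \(C\abs{x-y}\), so that
\begin{equation}\label{eqKernelBound}
 \abs{\partial_t^jK_t(x,y)}\le CI_\alpha(x-y)\qquad\text{for \(j=0,1,2\) and \(\abs t\le1\)}.
\end{equation}
Consequently \eqref{eqKernel} is of class \(C^2\) in \(t\), and its derivatives are bounded quadratic forms in \(g\in L^\kappa(\R^N)\).

The next identity is proved in \cite{MVS15} under \eqref{f1}. We check that this condition is not needed for locally bounded solutions.

\begin{proposition}[Poho\v zaev identity]\label{propPoh}
Every solution \(u\) of \eqref{P} is of class \(C^1\) and satisfies \eqref{eqPoh}.
\end{proposition}

\begin{proof}
Since \(F(u)\in L^\kappa\cap L^\infty_{\mathrm{loc}}\), the right-hand side of \eqref{P} is locally bounded. Thus \(u\in W^{2,s}_{\mathrm{loc}}(\R^N)\) for every \(s<\infty\), and \(u\in C^1(\R^N)\). If \(\xi\in C_c^\infty\), the quotients \((u\circ\Psi_{-t}-u)/t\) are supported in a fixed compact set and converge to \(-\xi\cdot\nabla u\) uniformly and in \(H^1(\R^N)\). By the equation, the derivative of \(\cI(u\circ\Psi_{-t})\) vanishes at \(t=0\). Computing it by a change of variables, we find
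\begin{multline*}
 \int_{\R^N}(\abs{\nabla u}^2+\abs u^2)\Div\xi-2\nabla u\cdot(D\xi)\nabla u\\
 =\iint\Bigl(\Div\xi(x)+\Div\xi(y)-(N-\alpha)\tfrac{(x-y)\cdot(\xi(x)-\xi(y))}{\abs{x-y}^2}\Bigr)I_\alpha(x-y)F(u(x))F(u(y))\dif x\dif y.
\end{multline*}
We take \(\xi(x)=\varphi(x/R)x\), where \(\varphi\in C_c^\infty(\R^N)\) equals \(1\) near \(0\). These fields are uniformly Lipschitz, and \eqref{eqPoh} follows by dominated convergence as \(R\to\infty\).
\end{proof}

\subsection{Minimality of the action}

\begin{proposition}[Identification of groundstates]\label{propIdent}
If \(\cM\ne\emptyset\), then \(\cM\) is the set of groundstates of \eqref{P}.
\end{proposition}

\begin{proof}
By proposition~\ref{propPoh} and \eqref{eqbPoh}, every nonzero solution \(v\) satisfies \(\cI(v)=\cQ(v)\ge b\). By proposition~\ref{propBounded}, the elements of \(\cM\) are nonzero solutions of action \(b\).
\end{proof}

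\section{Conformal variations of the Riesz energy}\label{secConformal}

We write \(x=r\omega\) with \(r>0\) and \(\omega\in\Sph\). For \(i\in\{1,\dots,N\}\), let \(\Psi_t^i\) be the flow of
\[
 \xi_i(r\omega)=r(e_i-\omega_i\omega).
\]
This field is homogeneous of degree \(1\) and tangent to the spheres centred at \(0\). Thus \(\Psi_t^i(r\omega)=r\psi_t^i(\omega)\), where \(\psi_t^i\) is the gradient flow of the function \(\omega_i\) on \(\Sph\). The map \(\psi_t^i\) is a M\"obius transformation, with conformal factor
\begin{equation}\label{eqFactor}
 \rho_{i,t}(\omega)=\frac1{\cosh t+\omega_i\sinh t}.
\end{equation}
The operators \(X_i=\xi_i\cdot\nabla\) act on the variable \(\omega\) only, and \(\sum_{i=1}^NX_i^2\) is the Laplace--Beltrami operator \(\Delta_{\Sph}\). By section~\ref{secInner},
\[
 \cE(g)=\sum_{i=1}^N\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\cR(g\circ\Psi^i_{-t})
\]
is a bounded quadratic form on \(L^\kappa(\R^N)\).

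\begin{proposition}[Positivity of the summed second variation]\label{propKey}
For every \(g\in L^\kappa(\R^N)\) one has \(\cE(g)\ge0\). If \(\cE(g)=0\), then \(g\) is radial.
\end{proposition}

We shall diagonalize \(\cE\). Its eigenvalues involve the positive quantities
\[
 M_\ell(k)=2^{-\alpha}\biggl|\frac{\Gamma\bigl(\frac\ell2+\frac{N-\alpha}4+\frac{\mathrm ik}2\bigr)}{\Gamma\bigl(\frac\ell2+\frac{N+\alpha}4+\frac{\mathrm ik}2\bigr)}\biggr|^2,\qquad\ell=0,1,2,\dots,\quad k\in\R.
\]

\subsection{An inequality for the Gamma function}

\begin{lemma}\label{lemGamma}
For every integer \(\ell\ge1\) and every \(k\in\R\),
\[
 d_\ell(k):=(\ell+N-2)M_{\ell-1}(k)+\ell M_{\ell+1}(k)-(2\ell+N-2)M_\ell(k)>0.
\]
\end{lemma}

\begin{proof}
Set \(n=2\ell+N-2\). This is an integer, and \(n\ge N>\alpha\). By the concavity of the logarithm, it suffices to prove that
\[
 \Lambda:=(\ell+N-2)\log M_{\ell-1}(k)+\ell\log M_{\ell+1}(k)-n\log M_\ell(k)>0.
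\]
Malmst\'en's formula \cite[8.341.3]{GR} states that for \(\operatorname{Re}z>0\),
\[
 \log\Gamma(z)=\int_0^\infty\Bigl((z-1)e^{-t}+\frac{e^{-zt}-e^{-t}}{1-e^{-t}}\Bigr)\frac{\mathrm dt}t.
\]
With \(t=2s\), it gives for every \(j\ge0\)
\[
 \log M_j(k)=-\alpha\log2+2\int_0^\infty\Bigl(\cos(ks)\,e^{-(j+\frac N2-1)s}\,\frac{\sinh(\alpha s/2)}{\sinh s}-\frac\alpha2e^{-2s}\Bigr)\frac{\mathrm ds}s.
\]
The terms that do not depend on \(j\) cancel in \(\Lambda\). Since
\[
 (\ell+N-2)e^s+\ell e^{-s}-n=\bigl(N-2+n\tanh\tfrac s2\bigr)\sinh s,
\]
we obtain
\[
 \Lambda=2\int_0^\infty\cos(ks)\,e^{-\frac{ns}2}\,\frac{\sinh(\alpha s/2)}s\bigl(N-2+n\tanh\tfrac s2\bigr)\dif s
 =\frac12\int_\R e^{-\mathrm iks}\phi_1(s)\phi_2(s)\phi_3(s)\dif s,
\]
with the even functions
\[
 \phi_1(s)=\frac{\sinh(\alpha s/2)}{\sinh(ns/2)},\quad
 \phi_2(s)=\frac{\tanh(s/2)}s,\quad
 \phi_3(s)=(1-e^{-n\abs s})\bigl(n+(N-2)\coth\tfrac{\abs s}2\bigr).
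\]
We show that each of them is positive definite.

First, as \(0<\alpha<n\), the function \(\phi_1\) is integrable and \cite[3.981.5]{GR}
\[
 \widehat\phi_1(k):=\int_\R e^{-\mathrm iks}\phi_1(s)\dif s=\frac{2\pi}n\,\frac{\sin(\pi\alpha/n)}{\cosh(2\pi k/n)+\cos(\pi\alpha/n)}>0.
\]
Next, \(\phi_2(s)=\sum_{j\ge0}4/(s^2+(2j+1)^2\pi^2)\), so \(\phi_2\) is the Fourier transform of a positive integrable function. Finally, because \(n\) is an integer, summing a geometric progression gives
\[
 \phi_3(s)=n+N-2+2(N-2)\sum_{j=1}^{n-1}e^{-j\abs s}-2\ell e^{-n\abs s}.
\]
We have \(e^{-j\abs s}=\frac1\pi\int_\R\frac j{j^2+\eta^2}e^{\mathrm i\eta s}\dif\eta\) and
\[
 2(N-2)\sum_{j=1}^{n-1}\frac j{j^2+\eta^2}-\frac{2\ell n}{n^2+\eta^2}\ge\frac{n\bigl((N-2)(n-1)-2\ell\bigr)}{n^2+\eta^2}\ge0,
\]
since \(N\ge3\) and \(n-1\ge2\ell\). Hence \(\phi_3\) is the Fourier transform of a nonzero finite nonnegative measure.

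It follows that \(\phi_2(s)\phi_3(s)=\int_\R e^{\mathrm i\eta s}\dif\nu(\eta)\) for a nonzero finite nonnegative measure \(\nu\). By Fubini's theorem, \(2\Lambda=\int_\R\widehat\phi_1(k-\eta)\dif\nu(\eta)>0\).
\end{proof}

\subsection{Diagonalization of the second variation}
Let \(\Pi_\ell\) be the orthogonal projection of \(L^2(\Sph)\) onto the spherical harmonics of degree \(\ell\), and let \(\lambda_\ell=\ell(\ell+N-2)\). In this subsection, norms without a subscript are taken in \(L^2(\Sph)\).

\begin{lemma}\label{lemHarm}
If \(Y\) is a spherical harmonic of degree \(\ell\ge1\), then \(X_iY\) has components of degrees \(\ell-1\) and \(\ell+1\) only, and
\[
 \sum_{i=1}^N\norm{\Pi_{\ell-1}X_iY}^2=\frac{\lambda_\ell(\ell+N-2)}{2\ell+N-2}\norm Y^2,\qquad
 \sum_{i=1}^N\norm{\Pi_{\ell+1}X_iY}^2=\frac{\lambda_\ell\,\ell}{2\ell+N-2}\norm Y^2.
\]
If \(Z\) is a spherical harmonic of a different degree, then \(\sum_{i=1}^N\langle\Pi_jX_iY,\Pi_jX_iZ\rangle=0\) for every \(j\).
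\end{lemma}

\begin{proof}
Let \(H\) be the homogeneous harmonic polynomial extending \(Y\), and let \(n=2\ell+N-2\). On \(\Sph\),
\[
 X_iY=\partial_iH-\ell x_iH=\frac{\ell+N-2}n\,\partial_iH-\ell\Bigl(x_iH-\frac{\abs x^2}n\partial_iH\Bigr).
\]
The two polynomials on the right are harmonic and homogeneous, of degrees \(\ell-1\) and \(\ell+1\). The first identity follows from \(\sum_i\norm{\partial_iH}^2=(\lambda_\ell+\ell^2)\norm Y^2=\ell n\norm Y^2\). The second then follows from \(\sum_i\norm{X_iY}^2=\lambda_\ell\norm Y^2\). The last sum in the statement is an \(O(N)\)-invariant pairing between two inequivalent irreducible representations, so it vanishes by Schur's lemma.
\end{proof}

\begin{proof}[Proof of proposition~\ref{propKey}]
Let \(\mathcal T\) be the linear span of the functions \(\varphi(r)Y(\omega)\), with \(\varphi\in C_c^\infty((0,\infty))\) and \(Y\) a real spherical harmonic. This space is dense in \(L^\kappa(\R^N)\) and invariant under the \(X_i\). For \(g\in\mathcal T\) we have \(g\circ\Psi_{-t}^i=g-tX_ig+\frac{t^2}2X_i^2g+o(t^2)\) in \(L^\kappa(\R^N)\), and hence
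\begin{equation}\label{eqEsmooth}
 \cE(g)=2\sum_{i=1}^N\cR(X_ig)+2\cR(g,\Delta_{\Sph}g).
\end{equation}

We use the classical diagonalization of \(\cR\) by the Mellin transform (see \cite{Yafaev}). If \(Y\) is a spherical harmonic of degree \(\ell\) and \(\alpha<\operatorname{Re}z<N\), the formula for the Fourier transform of homogeneous functions \cite[chapter IV, theorem 4.1]{SW} gives
\[
 I_\alpha\ast\bigl(r^{-z}Y(\omega)\bigr)=2^{-\alpha}\frac{\Gamma(\frac{\ell+N-z}2)\,\Gamma(\frac{\ell+z-\alpha}2)}{\Gamma(\frac{\ell+z}2)\,\Gamma(\frac{\ell+N+\alpha-z}2)}\,r^{\alpha-z}Y(\omega).
\]
For \(z=\frac{N+\alpha}2-\mathrm ik\) the coefficient is \(M_\ell(k)\). Setting
\[
 \widetilde g(k,\omega)=\frac1{\sqrt{2\pi}}\int_0^\infty r^{\frac{N+\alpha}2-\mathrm ik}g(r\omega)\frac{\mathrm dr}r,
\]
we obtain from Mellin inversion that for \(g,h\in\mathcal T\),
\[
 \cR(g,h)=\sum_{\ell\ge0}\int_\R M_\ell(k)\bigl\langle\Pi_\ell\widetilde g(k,\cdot),\Pi_\ell\widetilde h(k,\cdot)\bigr\rangle\dif k.
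\]
The operators \(X_i\) commute with the Mellin transform and annihilate radial functions. By \eqref{eqEsmooth} and lemma~\ref{lemHarm},
\begin{equation}\label{eqEdiag}
 \cE(g)=\sum_{\ell\ge1}\frac{2\lambda_\ell}{2\ell+N-2}\int_\R d_\ell(k)\norm{\Pi_\ell\widetilde g(k,\cdot)}^2\dif k
 \qquad\text{for \(g\in\mathcal T\)}.
\end{equation}
By lemma~\ref{lemGamma} and density, \(\cE\ge0\) on \(L^\kappa(\R^N)\).

For the case of equality, fix a real spherical harmonic \(Y\) of degree \(\ell\ge1\) with \(\norm Y=1\), and define
\[
 g_Y(s)=e^{\frac{N+\alpha}2s}\int_{\Sph}g(e^s\omega)Y(\omega)\dif\omega.
\]
Since \(\frac{N+\alpha}2\kappa=N\), the map \(g\mapsto g_Y\) is bounded from \(L^\kappa(\R^N)\) to \(L^\kappa(\R)\). By the Hausdorff--Young inequality, the Fourier transform \(\widehat{g_Y}\) depends continuously on \(g\), with values in \(L^{\kappa/(\kappa-1)}(\R)\). For \(g\in\mathcal T\), \eqref{eqEdiag} implies that for some \(c_\ell>0\),
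\[
 \cE(g)\ge c_\ell\int_\R d_\ell(k)\abs{\widehat{g_Y}(k)}^2\dif k.
\]
By Fatou's lemma this extends to every \(g\in L^\kappa(\R^N)\). If \(\cE(g)=0\), then \(g_Y=0\) for every such \(Y\), because \(d_\ell>0\). Thus \(g\) is radial.
\end{proof}

\section{Qualitative properties of groundstates}\label{secQual}

\subsection{Symmetry}

\begin{proposition}[Minimizers are radial]\label{propSym}
Every \(u\in\cM\) is radially symmetric about some point of \(\R^N\).
\end{proposition}

\begin{proof}\setcounter{claim}{0}
For \(x\in\R^N\) and \(\omega\in\Sph\) we set
\[
 e(x,\omega)=(\alpha+2)\bigl((N-3)\abs{\nabla u(x)}^2+2\abs{\omega\cdot\nabla u(x)}^2\bigr)+\alpha(N-1)\abs{u(x)}^2,
\]
and for \(a\in\R^N\) we define
\[
 W(a)=\int_{\R^N}\frac{x-a}{\abs{x-a}}\,e\Bigl(x,\frac{x-a}{\abs{x-a}}\Bigr)\dif x\in\R^N.
\]

\begin{claim}
The vector field \(W\) vanishes at some point.
\end{claim}

\begin{proofclaim}
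We have \(\alpha(N-1)\abs u^2\le e(\cdot,\omega)\le C(\abs{\nabla u}^2+\abs u^2)\). By dominated convergence, \(W\) is continuous. For fixed \(x\), \(\frac{x-a}{\abs{x-a}}\cdot\frac a{\abs a}\to-1\) as \(\abs a\to\infty\). By dominated convergence again,
\[
 \limsup_{\abs a\to\infty}W(a)\cdot\frac a{\abs a}\le-\alpha(N-1)\cB(u)<0.
\]
Thus \(W\) points inwards on a large sphere, and it has a zero by Brouwer's theorem.
\end{proofclaim}

After a translation we may assume that \(W(0)=0\).

\begin{claim}
The function \(F(u)\) is radial.
\end{claim}

\begin{proofclaim}
Let \(u_{i,t}=u\circ\Psi_{-t}^i\in H^1(\R^N)\), and write \(\nabla u=(\partial_ru)\omega+\nabla_Tu\). The differential of \(\Psi_t^i\) maps the radial unit vector to the radial unit vector and stretches tangential vectors by the factor \(\rho_{i,t}\). Hence
\[
 \cA(u_{i,t})=\int_{\R^N}\rho_{i,t}^{N-1}\abs{\partial_ru}^2+\rho_{i,t}^{N-3}\abs{\nabla_Tu}^2,\qquad
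 \cB(u_{i,t})=\int_{\R^N}\rho_{i,t}^{N-1}\abs u^2.
\]
These functions are smooth in \(t\). By \eqref{eqFactor}, for every \(m\in\R\),
\begin{equation}\label{eqFactorDer}
 \partial_t\rho_{i,t}^m\big|_{t=0}=-m\omega_i,\qquad
 \sum_{i=1}^N\partial_t^2\rho_{i,t}^m\big|_{t=0}=m(m+1-N).
\end{equation}
The first identity gives
\[
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\cQ(u_{i,t})=-\frac{W(0)\cdot e_i}{2(N+\alpha)}=0.
\]
Therefore \(\cQ(u_{i,t})=b+O(t^2)\), and \eqref{eqPenal} yields \(\cI(u_{i,t})\ge\cI(u)-Ct^4\) for small \(\abs t\). By section~\ref{secInner}, the function \(t\mapsto\cI(u_{i,t})\) is of class \(C^2\), so its second derivative at \(0\) is nonnegative. We sum over \(i\) and use the second identity in \eqref{eqFactorDer}:
\[
 0\le2\sum_{i=1}^N\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\cI(u_{i,t})=-2(N-3)\int_{\R^N}\abs{\nabla_Tu}^2-\cE\bigl(F(u)\bigr).
\]
As \(N\ge3\), we get \(\cE(F(u))\le0\), and the claim follows from proposition~\ref{propKey}.
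\end{proofclaim}

\noindent\textbf{Conclusion.} By propositions~\ref{propBounded} and \ref{propPoh}, \(u\) is continuous. For each \(r>0\), the set \(u(\partial B_r)\) is an interval, on which \(F\) is constant by the last claim. This interval contains the mean value of \(u\) on \(\partial B_r\). The spherical average \(\bar u\) of \(u\) therefore satisfies \(F(\bar u)=F(u)\). By lemma~\ref{lemPhi}(a),
\[
 \Phi\bigl(\cA(u),\cB(u)\bigr)=\cD(u)=\cD(\bar u)\le\Phi\bigl(\cA(\bar u),\cB(\bar u)\bigr).
\]
On the other hand, \(\cA(\bar u)\le\cA(u)\) and \(\cB(\bar u)=\cB(u)-\cB(u-\bar u)\). Since \(\Phi\) is strictly increasing in each variable, \(u=\bar u\).
\end{proof}

\begin{proof}[Proof of theorems~\ref{thmMain} and \ref{thmCritical}]
The bounds \(0<b<\infty\) were obtained in section~\ref{secMin}. Assertion (i) of theorem~\ref{thmCritical} follows from proposition~\ref{propCompact}, and assertion (ii) from propositions~\ref{propIdent}, \ref{propBounded} and \ref{propSym}. If \eqref{f2} holds, then \(L_0=L_\infty=0\) and \(b<b_*=\infty\), which gives theorem~\ref{thmMain}.
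\end{proof}

\subsection{Groundstates that change sign}
The example uses the fact that, for exponents below \(2\), a small remote bump gains more interaction energy than it costs. The same mechanism appears in the study of nodal solutions by M.\thinspace Ghimenti and J.\thinspace Van Schaftingen \cite{GVS}.

\begin{proof}[Proof of theorem~\ref{thmSign}]
Since \(p<\min\{2,q\}\), we can fix \(m\) with \(p<m<\min\{2,q\}\). For \(\mu>0\), the function
\[
 F(s)=(s-1)_+^m+\mu(-s)_+^m
\]
is of class \(C^1\) and satisfies \eqref{f1}, \eqref{f2}, \eqref{f3} and \(sf(s)\ge0\). Taking in \eqref{defb} a fixed nonnegative \(v\in C_c^\infty(\R^N)\) with \(\max v>1\), we see that \(b\) is bounded independently of \(\mu\). Let \(u\) be a groundstate. Then \(u\in\cM\), so \(\norm u_{H^1}\) is also bounded independently of \(\mu\).

If \(u\le0\), then \eqref{eqPoh} gives \(\norm u_{H^1}^2\le C\cD(u)\le C\mu^2\norm u_{H^1}^{2m}\). Since \(u\ne0\) and \(m>1\), this is impossible for small \(\mu\). We fix such a \(\mu\).

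Suppose now that \(u\ge0\). Being radial and in \(H^1(\R^N)\), \(u\) tends to \(0\) at infinity. Hence \(F(u)\) and \(f(u)\) have compact support, and \(F(u)\ge0\) is not identically zero. The right-hand side of \eqref{P} is then bounded and compactly supported, so that for large \(\abs x\),
\[
 u(x)\le Ce^{-\abs x/2}\qquad\text{and}\qquad\bigl(I_\alpha\ast F(u)\bigr)(x)\ge c\abs x^{\alpha-N}.
\]
Choose \(\varphi\in C_c^\infty(B_2)\) with \(\varphi=1\) on \(B_1\), and \(\beta>\frac{N-\alpha}{2-m}\). For large \(R\) we set
\[
 \epsilon=R^{-\beta}\qquad\text{and}\qquad v=u-\epsilon\varphi(\cdot-Re_1).
\]
On \(B_2(Re_1)\) we have \(F(u)=f(u)=0\). By the equation, \(u\) is orthogonal in \(H^1(\R^N)\) to \(\varphi(\cdot-Re_1)\), and so
\[
 (\cA+\cB)(v)=(\cA+\cB)(u)+\epsilon^2\norm\varphi_{H^1}^2.
\]
Moreover \(\abs{\cQ(v)-b}\le C\epsilon\), so \eqref{eqPenal} gives \(\cD(v)-\cD(u)\le C\epsilon^2\). On the other hand, \(F(v)\ge F(u)\) everywhere, and \(v\le-\epsilon/2\) on \(B_1(Re_1)\). Therefore
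\[
 \cD(v)-\cD(u)\ge2\cR\bigl(F(u),F(v)-F(u)\bigr)\ge cR^{\alpha-N}\epsilon^m.
\]
We obtain \(R^{\beta(2-m)-(N-\alpha)}\le C\), which is false for large \(R\). Hence \(u\) takes both signs.
\end{proof}

\end{document}
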